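\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ad}{\mathbf{A}_{\QQ}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\bu}{\mathbf{u}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Descent and strong approximation]{Descent and strong approximation for Erd\H{o}s--Straus surfaces}
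\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no torsor over any open subset of an Erd\H{o}s--Straus surface obstructs the existence of natural number solutions, even in combination with all Brauer classes of bounded order on its twists. For almost all primes $n$, we also show that strong approximation for these solutions first fails at a modulus of size $(\log n)^{3/2+o(1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Erd\H{o}s--Straus conjecture}
For $m,n\in\NN$, consider the equation
\begin{equation}\label{eqn:ES}
\frac mn=\frac1{u_1}+\frac1{u_2}+\frac1{u_3}.
\end{equation}
Erd\H{o}s and Straus conjectured that it is soluble in natural numbers when $m=4$ and $n\ge2$. Schinzel conjectured the same for each fixed $m$ and all large $n$. The history of both problems is described in \cite{ET,PW}.

Bright and Loughran \cite[Thm.~1.1]{BL} proved that the Brauer--Manin obstruction does not refute the Erd\H{o}s--Straus conjecture. That obstruction comes from a single quaternion algebra. Many more conditions are available: one may delete curves from the surface, pass to covers ramified along them, abelian or not, and apply reciprocity laws on the covers. Our first theorem deals with these conditions. Its terms are defined in \S\ref{sec:geo}.

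\begin{theorem}\label{thm:main}
Suppose that $m/n\notin4\ZZ$, as is the case for $m=4$ and $n\ge2$. Let $V$ be any dense open subset of the surface \eqref{eqn:ES}, let $Y\to V$ be any torsor under a linear algebraic group over $\QQ$, and let $N\in\NN$. Then descent along $Y\to V$, combined with the whole $N$-torsion of the Brauer group of each twist of $Y$, gives no obstruction to the existence of natural number solutions.
\end{theorem}

The theorem of Bright and Loughran is contained in the case where $m=4$, $Y=V$ and $N=2$. Theorem~\ref{thm:main} is best possible in two respects. It fails whenever $m/n\in4\ZZ$. Moreover, the bound on the order of the Brauer classes cannot be dropped: we shall see that this would make the theorem false for $m/n=8/11$, and would prove the Erd\H{o}s--Straus conjecture for $m=4$.

We next ask how many of the unobstructed local solutions are approximated by actual solutions. Fix $m$. Let $\Theta(n)$ be the least $q\in\NN$ such that some class in $(\ZZ/q\ZZ)^3$ contains no natural number solution of \eqref{eqn:ES}, although there is no local or Brauer--Manin obstruction to its containing one. For $m=4$ and $n\ge2$ the conjecture says that $\Theta(n)>1$. The finiteness of the set of solutions gives $\Theta(n)<\infty$; this is the failure of strong approximation found in \cite[Thm.~1.9]{BL}. We locate this failure for almost all primes, the case to which the conjecture reduces.

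\begin{theorem}\label{thm:primes}
Let $m=4$. For all primes $n$ outside a set of relative density $0$,
\[
\frac{(\log n)^{3/2}}{(\log\log n)^3}<\Theta(n)\le(\log n)^{3/2}\log\log n.
\]
\end{theorem}

For a typical integer, approximation persists much longer.

\begin{theorem}\label{thm:integers}
Fix $m\in\NN$ and $\varepsilon>0$. For all $n$ outside a set of density $0$,
\[
\Theta(n)>(\log n)^{(3+\log7)/2-\varepsilon}.
\]
\end{theorem}

Here $(3+\log7)/2=2.47\dots$. The lower bound in Theorem~\ref{thm:primes} comes from an estimate that is uniform in the modulus. Call $n$ \emph{$q$-exceptional} if some class in $(\ZZ/q\ZZ)^3$ contains a solution in $\ZZ_p$ for every prime $p$, but no solution in $\NN$.

\begin{theorem}\label{thm:exceptional}
Fix $m\in\NN$. There is $c>0$ such that, for all $q\in\NN$ and $x\ge2$, the number of $q$-exceptional primes $n\le x$ is
\[
\ll q^3x\exp\Big(-c\big(\varphi(q)q^{-3}(\log x)^3\big)^{1/4}\Big).
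\]
\end{theorem}

For $q=1$ the exponent $3/4$ of $\log x$ is due to Trybushnyi \cite{Try}, who improved on Vaughan's exponent $2/3$ \cite{Vau}. Theorem~\ref{thm:exceptional} attains the same exponent for solutions in every prescribed residue class.

\subsection{Geometric interpretation}\label{sec:geo}
Let
\[
\sU:\quad mu_1u_2u_3=n(u_1u_2+u_1u_3+u_2u_3)\quad\subset\mathbb{A}^3_\ZZ,
\]
with generic fibre $U$. The surface defined by \eqref{eqn:ES} itself is the open subset $W=\{u_1u_2u_3\ne0\}$ of $U$. Write $U(\RR)_+$ for the set of real points with positive coordinates, and put
\[
\sA=U(\RR)_+\times\prod_p\sU(\ZZ_p),\qquad \sB=\sA^{\Br U}.
\]
We give $\sA$ the product topology, with the usual topology at the real place. Thus $\Theta(n)$ is the least $q$ for which $\sB$ and the set of natural number solutions have different images modulo $q$.

Let $V\subset W$ be a dense open subset and $f\colon Y\to V$ a torsor under a linear algebraic group $G$, which may be finite or disconnected. Each $\sigma\in\HH^1(\QQ,G)$ gives a twist $f^\sigma\colon Y^\sigma\to V$; see \cite[Ch.~2]{Sko}. For $N\in\NN$ we define
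\[
V(\Ad)^{f,N}=\bigcup_{\sigma\in\HH^1(\QQ,G)}f^\sigma\big(Y^\sigma(\Ad)^{(\Br Y^\sigma)[N]}\big).
\]
This set contains $V(\QQ)$, and Theorem~\ref{thm:main} asserts that it meets $\sA$. We prove a more precise statement.

\begin{theorem}\label{thm:dense}
The set $\sB$ is non-empty if and only if $m/n\notin4\ZZ$. For all $V$, $f$ and $N$, the set $\sB\cap V(\Ad)^{f,N}$ is dense in $\sB$.
\end{theorem}

The adelic points that we construct depend on $N$. Making them independent of $N$, even for the trivial torsor, is the same as solving the equation.

\begin{proposition}\label{prop:sharp}
Equation \eqref{eqn:ES} has a natural number solution if and only if some point of $\sA\cap W(\Ad)$ is orthogonal to $(\Br W)[2^j]$ for all $j$ simultaneously.
\end{proposition}

For example, $8/11$ is not a sum of three positive unit fractions \cite[Table~1]{PW}. This is therefore explained by the $2$-primary part of $\Br W$, but by no subgroup of finite exponent.

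To prove Theorem~\ref{thm:dense} we construct a rational point which is integral away from finitely many primes. These primes split in a suitable number field, and at each of them the point is a high power lying close to a corner of a torus. Abhyankar's lemma then shows that the torsor and its Brauer classes cannot distinguish it from an integral point.

For the lower bounds on $\Theta(n)$ we use congruences for $n$ whose moduli have one large prime factor. Once $n$ is fixed modulo the small factors, congruences belonging to different large primes are independent. The Bombieri--Vinogradov theorem shows that they still have the expected total density.

\begin{remark}
We do not prove the Erd\H{o}s--Straus conjecture. Nor do we prove an upper bound to match Theorem~\ref{thm:integers}.
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{sec:geometry} concerns covers of open subsets of $W$ and their Brauer groups. Theorems~\ref{thm:main} and~\ref{thm:dense} and Proposition~\ref{prop:sharp} are proved in \S\ref{sec:descent}, and the remaining theorems in \S\ref{sec:SA}. The appendix relates the results and methods to earlier work.

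\subsection*{Notation}
Brauer groups are cohomological, and $(\cdot,\cdot)_v$ is the quadratic Hilbert symbol. We put $T=\Gm^2$ and write $T(F)^k$ for the group of $k$th powers in $T(F)$. The arithmetic functions $\varphi,\mu,\tau,\omega$ have their usual meanings. Constants may depend on $m$.

\section{Geometry of covers of Erd\H{o}s--Straus surfaces}\label{sec:geometry}

\subsection{Parametrisation}
The functions $t_1=-u_3/u_1$ and $t_2=-u_3/u_2$ identify $W$ with the open subset $\{t_1+t_2\ne1\}$ of $T$. The inverse map is
\begin{equation}\label{eqn:param}
u_3=\frac nm(1-t_1-t_2),\qquad u_1=-u_3/t_1,\qquad u_2=-u_3/t_2.
\end{equation}
The set $U(\RR)_+$ is given by $t_1,t_2<0$. We call a point of $W(\QQ_p)$ \emph{integral} if it lies in $\sU(\ZZ_p)$. The next lemma is immediate from \eqref{eqn:param}.

\begin{lemma}\label{lem:integral}
If $p\nmid m$, then all points of $W(\QQ_p)\cap T(\ZZ_p)$ are integral. So are the points $(z,1)$ and $(1,z)$ for non-zero $z\in\ZZ_p$.
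\end{lemma}

We use the following facts from \cite[Thm.~1.6, Rem.~1.10, Prop.~2.6, \S3.1]{BL}. The group $\Br U/\Br\QQ$ is generated by
\[
\alpha=(-u_1/u_3,-u_2/u_3)=(t_1,t_2).
\]
This class is invariant under permutations of the $u_i$. Its local invariants are locally constant, and $W(\QQ_v)$ is dense in $U(\QQ_v)$ for every $v$. Since $\alpha$ is trivial on $\sU(\ZZ_p)$ for almost all $p$, the set $\sB$ is open in $\sA$.

\subsection{Covers of the torus}
We need a form of the Abhyankar--Jung theorem.

\begin{lemma}\label{lem:corner}
Let $Z\to T_{L_0}$ be a dominant morphism of varieties over a number field $L_0$. There are a finite extension $L/L_0$, an integer $k\ge1$ and a cocharacter $\lambda\colon\Gm\to T$ with the following property. For every embedding $L\to\QQ_p$ and every $t\in T(\QQ_p)^k$, the point $t\lambda(z)^k$ lifts to $Z(\QQ_p)$ for all $z\in\QQ_p^*$ with $|v_p(z)|$ sufficiently large.
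\end{lemma}

\begin{proof}
By spreading out a closed point of the generic fibre, we may replace $Z$ by a finite \'etale cover of $\{H\ne0\}\subset T_{L_0}$, where $H$ is a non-zero Laurent polynomial. Take coordinates $x_1=t_1$ and $x_2=t_2/t_1^R$ on $T$, so that $t_1^it_2^j=x_1^{i+Rj}x_2^j$. Order the monomials of $H$ lexicographically by $(j,i)$. For large $R$, the first has the least exponent in both $x_1$ and $x_2$, and the last has the greatest exponent in both. Let $\lambda(z)$ be the point $x_1=x_2=z$.

Thus $H$ is a monomial times a polynomial $H_0(x_1,x_2)$ with $H_0(0,0)\ne0$. Let $k$ be divisible by all ramification indices of $Z$ along the two coordinate axes. Pull $Z$ back along the $k$th power map, and normalise
\[
O=\{H_0(x_1^k,x_2^k)\ne0\}\subset\mathbb{A}^2
\]
in this pull-back. The resulting finite cover of $O$ is unramified in codimension one by Abhyankar's lemma, hence \'etale by purity \cite[Exp.~X, 3.1 and 3.6]{SGA}.

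Choose $L$ so that the fibre above the origin has an $L$-point. By the inverse function theorem, all points of $O(\QQ_p)$ near the origin lift to the cover. This proves the claim for $v_p(z)\to+\infty$. The same argument in the coordinates $x_1^{-1},x_2^{-1}$ deals with $v_p(z)\to-\infty$. We choose $k$ and $L$ to serve for both.
\end{proof}

\subsection{Brauer groups}
The group $(\Br Y)[N]$ may be infinite modulo constants. Nevertheless, a single morphism makes all of its elements constant.

\begin{lemma}\label{lem:kill}
Let $Y$ be a non-empty smooth $\QQ$-scheme of finite type and let $N\in\NN$. There are a number field $L_0$, a geometrically integral $L_0$-variety $Z$ and an \'etale morphism $Z\to Y_{L_0}$ such that, for every field $F\supset L_0$, the image of $(\Br Y_F)[N]$ in $\Br Z_F$ comes from $\Br F$.
\end{lemma}

\begin{proof}
Let $Z_0$ be a connected component of $Y_{\bar\QQ}$. The groups $\HH^1(Z_0,\mu_N)$ and $\HH^2(Z_0,\mu_N)$ are finite, and each of their elements vanishes \'etale locally. So there is an \'etale morphism $Z_1\to Z_0$, with $Z_1$ an integral affine variety, which induces zero on both groups. Construct $Z_2\to Z_1$ in the same way. Descend everything to a number field $L_0$ and put $Z=Z_2$. The maps on cohomology remain zero over $\bar F$, by invariance under extension of algebraically closed fields.

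An element of $(\Br Y_F)[N]$ lifts to some $\beta\in\HH^2(Y_F,\mu_N)$ by the Kummer sequence. Its pull-back to $Z_{1,F}$ vanishes over $\bar F$. The Hochschild--Serre spectral sequence therefore assigns to it a class in $\HH^1(F,\HH^1(Z_{1,\bar F},\mu_N))$, and this class vanishes on pulling back to $Z_2$. Hence the pull-back of $\beta$ to $Z_{2,F}$ comes from $\HH^2(F,\mu_N)$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $f\colon Y\to V$ and $N$ be as in \S\ref{sec:geo}. There are $k\in\NN$, a cocharacter $\lambda$ of $T$ and a Galois number field $L\supset\mu_k$ with the following property. For all but finitely many primes $p$ that split completely in $L$, there is a set $C_p\subset Y(\QQ_p)$ such that
\begin{enumerate}
\item every element of $(\Br Y_{\QQ_p})[N]$ is constant on $C_p$;
\item $f(C_p)$ contains an integral point;
\item for each $t\in T(\QQ_p)^k$, we have $t\lambda(z)^k\in f(C_p)$ once $|v_p(z)|$ is sufficiently large.
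\end{enumerate}
\end{proposition}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:kill}. The map $Z\to T_{L_0}$ is smooth, hence dominant, so Lemma~\ref{lem:corner} applies. Enlarge $L$ so that it is Galois, contains $\mu_k$, and satisfies $Z(L)\ne\emptyset$. Choose an embedding $L\to\QQ_p$ and let $C_p$ be the image of $Z(\QQ_p)$. Then (1) and (3) hold. A fixed point of $Z(L)$ maps into $T(\ZZ_p)$ for almost all such $p$, which gives (2) by Lemma~\ref{lem:integral}.
\end{proof}

\section{Descent obstruction}\label{sec:descent}

\subsection{Local invariants}
The sets $\sA$ and $\sB$ depend only on the fraction $m/n$. For $m=4$, the next lemma is contained in \cite[\S3]{BL}.

\begin{lemma}\label{lem:inv}
Suppose that $\gcd(m,n)=1$.
\begin{enumerate}
\item If $p\mid n$, or if $p=2$ and $4\nmid m$, then $(t_1,t_2)_p$ takes both values on integral points.
\item If $n=1$ and $4\mid m$, then $(t_1,t_2)_p=1$ on integral points for every prime $p$.
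\end{enumerate}
\end{lemma}

\begin{proof}
If $p\mid n$, then $(1/p,z)$ is integral for every $z\in\ZZ_p^*$ by \eqref{eqn:param}, and $(1/p,z)_p$ takes both values. If $4\nmid m$, then $(1/4,-5/4)$ and $(-1/2,-1/2)$ are integral at $2$. Their symbols are $1$ and $-1$ respectively.

For (2), we may assume by symmetry that $v_p(u_3)$ is the largest of the $v_p(u_i)$. If $p\mid u_3$, then $t_1+t_2=1-mu_3\in1+4p\ZZ_p$ is a square, so the symbol is $1$. Otherwise $t_1$ and $t_2$ are units. The relation $t_1+t_2=1-mu_3$ then forces $p$ to be odd, and again the symbol is $1$.
\end{proof}

\subsection{Auxiliary primes}
Let $\Sigma$ be a finite set of places containing $2$ and $\infty$, and put $\QQ_\Sigma^*=\prod_{v\in\Sigma}\QQ_v^*$. For $\xi\in\QQ_\Sigma^*$, let $s(\xi)\in\QQ^*$ be the $\Sigma$-unit with the same sign and valuations as $\xi$.

\begin{lemma}\label{lem:two}
Let $k$ be an even natural number whose prime factors lie in $\Sigma$. Let $\xi_1,\xi_2\in\QQ_\Sigma^*$ satisfy $\prod_{v\in\Sigma}(\xi_1,\xi_2)_v=1$. There are distinct primes $p_1,p_2\notin\Sigma$ such that the numbers $t_i=s(\xi_i)p_i$ satisfy
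\[
t_1/\xi_1,\ t_2/\xi_2\in(\QQ_\Sigma^*)^k,\qquad t_2\in(\QQ_{p_1}^*)^k,\qquad t_1\in(\QQ_{p_2}^*)^k.
\]
\end{lemma}

\begin{proof}
Let $D$ be a multiple of $k$, composed of primes in $\Sigma$, such that $1+D\ZZ_p\subset(\ZZ_p^*)^k$ for all primes $p\in\Sigma$. Choose a prime $p_1\equiv\xi_1/s(\xi_1)\bmod D$. Every prime $p_2$ with
\begin{equation}\label{eqn:p2}
p_2\equiv\xi_2/s(\xi_2)\bmod D,\qquad s(\xi_2)p_2\equiv1\bmod p_1
\end{equation}
meets all the requirements except perhaps the last. For such a prime, Hilbert reciprocity gives $(t_1,t_2)_{p_2}=1$, so $t_1$ is a square modulo $p_2$.

Let $F=\QQ(\mu_{Dp_1})$ and $\gamma^k=t_1$. Let $\sigma\in\Gal(F(\gamma)/\QQ)$ be a Frobenius element at a prime satisfying \eqref{eqn:p2}. It fixes $\gamma^{k/2}$, so $\sigma(\gamma)/\gamma$ is a square in $\mu_k$.

The polynomial $X^k-t_1$ is Eisenstein over $\QQ(\mu_k)$ at the primes above $p_1$. Hence some $\iota\in\Gal(F(\gamma)/\QQ(\mu_k))$ multiplies $\gamma$ by a primitive $k$th root of unity $\zeta$. If $\rho$ is a complex conjugation, then $\iota\rho\iota^{-1}\rho^{-1}$ is trivial on the abelian field $F$ and multiplies $\gamma$ by $\zeta^2$. Multiplying $\sigma$ by a power of this commutator, we obtain an automorphism that fixes $\gamma$ and agrees with $\sigma$ on $F$. Chebotarev's theorem gives a prime $p_2$ with this Frobenius element, and it has all the required properties.
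\end{proof}

\begin{lemma}\label{lem:split}
Let $L'$ be a Galois number field of degree $\delta$. Let $\mathcal{P}$ consist of all but finitely many of the primes outside $\Sigma$ that split completely in $L'$. Then the closure in $\QQ_\Sigma^*$ of the group generated by $\mathcal{P}$ and the $\Sigma$-units contains all $\delta$th powers.
\end{lemma}

\begin{proof}
Let $\eta\in\QQ_\Sigma^*$, and let $D$ be a high power of the product of the primes in $\Sigma$. The index of $\Gal(L'(\mu_D)/L')$ in $(\ZZ/D\ZZ)^*$ divides $\delta$. By Chebotarev's theorem there is thus $\ell\in\mathcal{P}$ with $\ell\equiv(\eta/s(\eta))^\delta\bmod D$. Then $s(\eta)^\delta\ell$ is close to $\eta^\delta$ at the finite places of $\Sigma$, and has the same sign. We adjust it at the real place using two distinct primes of $\mathcal{P}$ that are $1$ modulo $D$, since these generate a dense subgroup of $\RR_{>0}$.
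\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:dense}}
The set $\sA$ is non-empty, since $\sU(\ZZ)$ contains the origin. The symbol $(t_1,t_2)_\infty$ is $-1$ on $U(\RR)_+$. Lemma~\ref{lem:inv} therefore shows that $\sB\ne\emptyset$ exactly when $m/n\notin4\ZZ$. It remains to prove the density statement, which then implies Theorem~\ref{thm:main}.

Take $k,\lambda,L$ from Proposition~\ref{prop:local} and put $k'=2k^3[L:\QQ]$. Let $\Omega=\prod_v\Omega_v$ be a non-empty basic open subset of $\sA$ contained in $\sB$. Choose a finite set $\Sigma_0$, containing $\infty$ and the primes dividing $mk'$, such that $\Omega_p=\sU(\ZZ_p)$ for $p\notin\Sigma_0$. We regard $\Omega_v\cap W(\QQ_v)$ as an open subset of $T(\QQ_v)$.

\emph{Step 1: approximation up to $k'$th powers.}
Choose $(\xi_1,\xi_2)\in\prod_{v\in\Sigma_0}(\Omega_v\cap W(\QQ_v))$. Outside $\Sigma_0$ the point $(1,1)$ is integral and has trivial symbol. As $\Omega\subset\sB$, it follows that $\prod_{v\in\Sigma_0}(\xi_1,\xi_2)_v=1$. Lemma~\ref{lem:two}, applied with $\Sigma_0$ and $k'$, gives primes $p_1,p_2$ and a point $t=(t_1,t_2)\in T(\QQ)$. Put $\Sigma=\Sigma_0\cup\{p_1,p_2\}$. Then $t\in T(\ZZ_p)$ for $p\notin\Sigma$, and
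\begin{equation}\label{eqn:coset}
tT(\QQ_v)^{k'}\cap\Omega_v\cap W(\QQ_v)\ne\emptyset\qquad\text{for all }v\in\Sigma.
\end{equation}
Indeed, at $p_1$ and $p_2$ this set contains $(t_1,1)$ and $(1,t_2)$ respectively, by Lemma~\ref{lem:integral}.

\emph{Step 2: a rational point.}
Let $L'=L(t_1^{1/k},t_2^{1/k})$. This field is Galois over $\QQ$, and its degree $\delta$ satisfies $k\delta\mid k'$. Let $\mathcal{P}$ be the set of primes outside $\Sigma$ that split completely in $L'$ and to which Proposition~\ref{prop:local} applies. By \eqref{eqn:coset} and Lemma~\ref{lem:split}, there are a finite set $\Pi\subset\mathcal{P}$ and a pair $r$ of $(\Sigma\cup\Pi)$-units such that
\[
t':=tr^k\in\Omega_v\cap W(\QQ_v)\qquad\text{for all }v\in\Sigma.
\]
We may assume that $|\Pi|\ge2$. By the choice of $L'$, we have $t'\in T(\QQ_p)^k$ for every $p\in\Pi$.

Let $p_0\in\Pi$ and let $z_0$ be the product of the other primes in $\Pi$. There are arbitrarily large $i,j\in\NN$ for which $z_0^ip_0^{-j}$ is arbitrarily close to $1$ in $\RR$. Raising to a fixed, sufficiently divisible power, we obtain a $\Pi$-unit $z$ that is close to $1$ at every place of $\Sigma$ and has $|v_p(z)|$ large for every $p\in\Pi$. For such $z$, the rational point $P=t'\lambda(z)^k$ satisfies
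\[
P\in f(C_p)\quad(p\in\Pi),\qquad P\in\Omega_v\quad(v\notin\Pi).
\]
The first assertion is Proposition~\ref{prop:local}(3), and it shows that $P\in V(\QQ)$. The second holds by continuity for $v\in\Sigma$, and by Lemma~\ref{lem:integral} elsewhere.

\emph{Step 3: an adelic point on the twist.}
Let $\sigma$ be the class of the fibre $Y_P$. Then $Y^\sigma$ is the quotient of $Y\times Y_P$ by the diagonal action of $G$. The diagonal of $Y_P\times Y_P$ defines a point $R\in Y^\sigma(\QQ)$ above $P$.

For $p\in\Pi$, choose $y_p\in C_p$ above $P$. The map $y\mapsto[y,y_p]$ is an isomorphism $Y_{\QQ_p}\to Y^\sigma_{\QQ_p}$ over $V$, and it sends $y_p$ to $R$. Let $R_p$ be the image of a point of $C_p$ lying above an integral point. For $v\notin\Pi$ put $R_v=R$.

The adelic point $(R_v)\in Y^\sigma(\Ad)$ maps into $\Omega$. By Proposition~\ref{prop:local}(1), every $\beta\in(\Br Y^\sigma)[N]$ satisfies $\beta(R_v)=\beta(R)$ in $\Br\QQ_v$ for all $v$. Hence $(R_v)$ is orthogonal to $\beta$ by global reciprocity. Thus $\Omega$ meets $V(\Ad)^{f,N}$. \qed

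\subsection{Proof of Proposition \ref{prop:sharp}}
A natural number solution is such a point. Conversely, let $(\bu_v)$ be such a point. Each $(u_{i,v})_v$ is an idele, and $b_i=\prod_pp^{v_p(u_{i,p})}$ is a natural number.

The group $\Gal(\QQ(\mu_{2^\infty})/\QQ)=\ZZ_2^*$ is pro-$2$. So for each of its finite order characters $\chi$, the cyclic algebra $(\chi,u_i)\in\Br W$ has $2$-power order. Orthogonality to all these algebras means that the Artin symbol of $(u_{i,v})_v$ is trivial on $\mu_{2^\infty}$. The idele $(u_{i,v}/b_i)_v$ has the same Artin symbol and lies in $\RR_{>0}\times\prod_p\ZZ_p^*$. It therefore acts on $\mu_{2^\infty}$ through the inverse of its $2$-adic component. Hence $u_{i,2}=b_i$ for each $i$, and $(b_1,b_2,b_3)$ satisfies \eqref{eqn:ES}. \qed

\section{Strong approximation}\label{sec:SA}

All our lower bounds for $\Theta(n)$ follow from one estimate.

\begin{proposition}\label{prop:sieve}
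There is $c_*>0$ such that the following holds for all large $x$. Let $q,k,J,h\in\NN$ satisfy
\[
q\le(\log x)^3,\quad k\le(\log x)^{3/4},\quad J\le2\log\log x,\quad h\le x^{1/(500k)}.
\]
Let $\nu$ be the number of primes dividing $h$ but not $mq$, and suppose that
\begin{equation}\label{eqn:k}
k^4J^6\le c_*7^\nu\varphi(q)q^{-3}(\log x)^3.
\end{equation}
Then the number of $q$-exceptional $n=hs\le x$ with $\gcd(m,n)=\gcd(q,s)=1$ and $\omega(n)<J$ is $O(q^3\exp(-k)x/h)$.
\end{proposition}

For the proof, put $Q=mq$ and $y=x^{1/(500k)}$. Then $\log x\ll(\log y)^4$, so $Q$ and $2^J$ are bounded by fixed powers of $\log y$. For $r\in\NN$, let $r^*$ be the largest divisor of $r$ that is coprime to $Q$.

\subsection{$p$-adic points}
A \emph{shape} is a triple $\mathbf{h}=(h_1,h_2,h_3)$ of positive divisors of $h$ with $\gcd(h_1,h_2,h_3)=1$. To a shape we attach
\[
g=\gcd(h_2,h_3),\qquad g_2=h_2/g,\qquad g_3=h_3/g
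\]
and the system
\begin{equation}\label{eqn:system}
h_1s+ge=abd,\qquad g_2b+g_3a=ce.
\end{equation}
This system implies $abcd=h_1sc+h_2b+h_3a$. So any solution in natural numbers with $m\mid d$ gives the natural number solution
\begin{equation}\label{eqn:u}
\frac dm\Big(\frac h{h_1}ab,\ \frac h{h_2}sac,\ \frac h{h_3}sbc\Big)
\end{equation}
of \eqref{eqn:ES} with $n=hs$. We shall need coprimality within each of the pairs
\begin{equation}\label{eqn:pairs}
(h_1,\ ge),\qquad(g_2b,\ g_3a),\qquad(g,\ ab),\qquad(e,\ g_2g_3ab).
\end{equation}

\begin{lemma}\label{lem:lift}
Let $n=hs$ with $\gcd(m,n)=\gcd(q,s)=1$, and let $\bu\in\prod_p\sU(\ZZ_p)$. There is a set $\sR$ of $7^\nu\varphi(Q)$ pairs, each consisting of a shape $\mathbf{h}$ and a vector $(a_0,b_0,c_0,d_0,e_0)\in(\ZZ/Q\ZZ)^5$, with the following properties.
\begin{enumerate}
\item The vector solves \eqref{eqn:system} modulo $Q$, we have $m\mid d_0$, and \eqref{eqn:u} is congruent to $\bu$ modulo $q$.
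\item For this vector, no prime factor of $Q$ divides both entries of a pair in \eqref{eqn:pairs}.
\item The numbers $h_i/h_i^*$ are the same for all elements of $\sR$, and an element is determined by $\mathbf{h}$, $a_0$ and $b_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By density we may assume that $\bu\in W(\QQ_p)$ for each $p\mid Q$. Fix such a prime, so that $p\nmid s$. Put $w_i=n/u_i$; then $w_1+w_2+w_3=m$. We prescribe
\[
v_p(h_i)=\max(0,v_p(w_i))\le v_p(h).
\]
These three numbers are not all positive, as $p$ does not divide both $m$ and $n$. At each of the $\nu$ primes dividing $h^*$, we let the valuations of $(h_1,h_2,h_3)$ be any element of $\{0,1\}^3$ other than $(1,1,1)$. This gives $7^\nu$ shapes.

Fix one of them, and again let $p\mid Q$. The numbers
\[
z_1=sh_1/w_1,\qquad z_2=h_2/w_2,\qquad z_3=h_3/w_3
\]
have valuations $\max(0,-v_p(w_i))$. The largest of these, say $j$, occurs at least twice, because $w_1+w_2+w_3\in\ZZ_p$. Put
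\[
a=p^j/z_3,\qquad b=p^j/z_2,\qquad c=p^j/z_1,\qquad d=mz_1z_2z_3/p^{2j}.
\]
Then $a,b,c,d/m\in\ZZ_p$ and $abcd=mp^j=h_1sc+h_2b+h_3a$, and \eqref{eqn:u} equals $\bu$. Moreover
\[
p\mid a\Rightarrow p\nmid bch_1h_2,\qquad p\mid b\Rightarrow p\nmid ach_1h_3,\qquad p\mid c\Rightarrow p\nmid abh_2h_3.
\]
In particular one of $c,g$ is a unit. So $e=(g_2b+g_3a)/c=(abd-h_1s)/g$ lies in $\ZZ_p$, and \eqref{eqn:system} holds.

The displayed implications give (2) for the second and third pairs. The fourth follows from the second and \eqref{eqn:system}. For the first pair, if $p\mid h_1$ then $h_1s+ge=abd=mz_1$ is a unit.

Now combine these solutions for all $p\mid Q$ and reduce modulo $Q$. For $\eta\in(\ZZ/Q\ZZ)^*$, the vector $(\eta a,\eta b,\eta c,\eta^{-2}d,e)$ also satisfies (1) and (2). Its first two entries determine $\eta$, by (2). These vectors form the required set.
\end{proof}

\subsection{A family of congruences}
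Properties (1)--(3) depend only on the class $s_0$ of $s$ modulo $Q$ and the class of $\bu$ modulo $q$. We fix such a pair of classes, and a set $\sR$ for it.

A \emph{datum} consists of an element of $\sR$, integers $a,f,e$ and a prime $\ell$, with
\begin{equation}\label{eqn:ranges}
\begin{gathered}
y<a,f\le y^2,\qquad y^9<e\le y^{10},\\
h^*,\ a^*,\ f^*,\ e^*\text{ pairwise coprime},
\end{gathered}
\end{equation}
and $y^{30}<\ell\le y^{60}$, subject to the following condition. On putting $b=f\ell$, the number $c=(g_2b+g_3a)/e$ is an integer and
\[
(a,b,c,e)\equiv(a_0,b_0,c_0,e_0)\bmod Q.
\]
By \eqref{eqn:ranges} and Lemma~\ref{lem:lift}(2), each pair in \eqref{eqn:pairs} is then coprime.

An integer $s\equiv s_0\bmod Q$ is \emph{compatible} with the datum if
\begin{equation}\label{eqn:compatible}
h_1s+ge\equiv abd_0\bmod afQ.
\end{equation}
Suppose that $s>0$ is compatible and that $\ell\mid h_1s+ge$. Then $d=(h_1s+ge)/(ab)$ is a natural number congruent to $d_0$ modulo $Q$. Hence \eqref{eqn:u} is a natural number solution for $n=hs$ in the prescribed class modulo $q$.

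\begin{lemma}\label{lem:distinct}
A datum is determined by $\ell$ and the residue of $ge/h_1$ modulo $\ell$.
\end{lemma}

\begin{proof}
The fraction $ge/h_1$ is in lowest terms, with $ge\le y^{11}$ and $h_1\le y$. Since $\ell>y^{12}$, its residue determines $ge$ and $h_1$. The number $g/g^*$ is fixed, and $g^*$ is the part of $ge$ composed of primes dividing $h^*$. So $g$ and $e$ are determined.

Next, $g_3a/(g_2f)\equiv-\ell\bmod e$. This fraction is also in lowest terms, with numerator and denominator at most $y^3$. Since $e>y^6$, both $g_3a$ and $g_2f$ are determined. As before we recover $g_3,a,g_2,f$. Lemma~\ref{lem:lift}(3) now determines the element of $\sR$.
\end{proof}

Give a datum the weight $w(e)=\varphi(eQ)/(e\varphi(Q))\in(0,1]$. For $s\equiv s_0\bmod Q$, put
\[
X_\ell(s)=\sum w(e)\mathbf{1}_{\ell\mid h_1s+ge},\qquad M_\ell(s)=\frac1\ell\sum w(e),
\]
where both sums run over the data with prime $\ell$ that are compatible with $s$. Lemma~\ref{lem:distinct} gives $0\le X_\ell\le1$. Finally put
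\[
X=\sum_\ell X_\ell,\qquad M=\sum_\ell M_\ell,\qquad\Lambda=7^\nu\varphi(Q)\Big(\frac{\log y}Q\Big)^3.
\]

\begin{lemma}\label{lem:mean}
For all $s\equiv s_0\bmod Q$ we have $M(s)\ll\Lambda$. If also $s>0$ and $\omega(hs)<J$, then $M(s)\gg\Lambda/J^3$.
\end{lemma}

\begin{proof}
For $r\le y^{11}$ let
\[
\Delta(r)=\max_{\gcd(j,r)=1}\Bigg|\sum_{\substack{y^{30}<\ell\le y^{60}\\ \ell\equiv j\bmod r}}\frac1\ell-\frac{\log2}{\varphi(r)}\Bigg|.
\]
Trivially $\Delta(r)\ll(\log y)/r$. The Bombieri--Vinogradov theorem \cite[Thm.~17.1]{IK} and partial summation give
\begin{equation}\label{eqn:BV}
\sum_{r\le y^{11}}\Delta(r)\ll_A(\log y)^{-A}\qquad\text{for every }A>0.
\end{equation}

Fix an element of $\sR$ and a class $\rho\in(\ZZ/Q\ZZ)^*$, and consider the data with $\ell\equiv\rho\bmod Q$. Let $\sS$ be the set of triples $(a,f,e)$ satisfying \eqref{eqn:ranges} and
\begin{gather}
a\equiv a_0\bmod Q,\qquad f\rho\equiv b_0\bmod Q,\label{eqn:af}\\
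e\equiv e_0\bmod Q,\qquad h_1s+ge\equiv af\rho d_0\bmod afQ.\label{eqn:e}
\end{gather}
Modulo $Q$, the last congruence follows from the others. Since $\gcd(g,af)=1$, condition \eqref{eqn:e} therefore places $e$ in exactly one class modulo $afQ$.

Given a triple in $\sS$, the conditions on $\ell$ are
\[
\ell\equiv\rho\bmod Q,\qquad g_2f\ell+g_3a\equiv c_0e\bmod eQ.
\]
Since $\gcd(g_2f,e)=1$, these likewise define exactly one class modulo $eQ$. This class is invertible because $\gcd(g_3a,e)=1$. The contribution to $M(s)$ is thus
\begin{equation}\label{eqn:contribution}
\frac{\log2}{\varphi(Q)}\sum_{\sS}\frac1e+O\Big(\sum_{\sS}\Delta(eQ)\Big).
\end{equation}

We first bound the error term. Let $\kappa(e)$ be the number of triples in $\sS$ with last entry $e$. Two pairs $(a,f)$ and $(a',f')$ confine $e$ to at most one class modulo $\operatorname{lcm}(af,a'f')\le y^8$. Hence, uniformly in $s$,
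\[
\sum_e\frac{\kappa(e)^2}e\ll\log y\sum_{r\le y^8}\frac{\tau(r)^4}r\ll(\log y)^{17}.
\]
The trivial bound for $\Delta$ now gives $\sum_e\kappa(e)^2\Delta(eQ)\ll(\log y)^{18}$. By Cauchy--Schwarz and \eqref{eqn:BV}, the error in \eqref{eqn:contribution} is $O_A((\log y)^{-A})$ for every $A$.

For the main term, recall that the sum of $1/j$ over $z<j\le zy$ in a class modulo $r$ is $(\log y)/r+O(1/z)$. Summing over $e$, $f$ and $a$ in turn gives
\[
\sum_{\sS}\frac1e\ll\Big(\frac{\log y}Q\Big)^3.
\]

Now let $n=hs$ satisfy $\omega(n)<J$, so that $\varphi(n)/n\ge1/J$. Restrict to those $a,f$ satisfying \eqref{eqn:af} for which $n^*,a^*,f^*$ are pairwise coprime. For $e$ satisfying \eqref{eqn:e}, a common prime factor of $e^*$ and $af$ would divide $h_1s$, which is impossible. So the only remaining condition is $\gcd(e,h^*)=1$, and $h^*$ is coprime to $afQ$. Inclusion--exclusion gives, successively,
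\[
\sum_e\frac1e\gg\frac{\log y}{JafQ},\qquad
\sum_f\frac1f\gg\frac{\varphi(a^*)}{a^*}\cdot\frac{\log y}{JQ}.
\]
The errors here are $O(2^J/y^9)$ and $O(2^J\tau(a)/y)$ respectively, and both are negligible. Expanding $\varphi(a^*)/a^*=\sum_{r\mid a^*}\mu(r)/r$, we also obtain
\[
\sum_a\frac{\varphi(a^*)}{a^*a}
=\sum_{\substack{r\le y^2\\ \gcd(r,nQ)=1}}\frac{\mu(r)}r\Big(\frac{\varphi(n^*)}{n^*}\frac{\log y}{rQ}+O\Big(\frac{2^J}y\Big)\Big)
\gg\frac{\log y}{JQ},
\]
since $\sum_{r\ge2}r^{-2}<1$. Thus $\sum_{\sS}1/e\gg(\log y)^3/(JQ)^3$. Summing \eqref{eqn:contribution} over $\rho$ and $\sR$ proves both assertions.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sieve}}
By \eqref{eqn:k} we have $kJ^6\ll c_*\Lambda$. We take $c_*$ small, so that in particular $k\le\Lambda$.

The functions $X$ and $M$ are periodic on the class $s\equiv s_0\bmod Q$; write $\EE$ for the mean over this class. Condition on the residues of $s$ modulo all the numbers $afQ$. This fixes every $M_\ell$. No prime $\ell$ divides any of these moduli. So, by the Chinese remainder theorem, the $X_\ell$ become independent random variables in $[0,1]$ with means $M_\ell$.

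For $|\theta|\le1$, the conditional mean of $\exp(\theta X_\ell)$ is at most
\[
1+M_\ell(\exp(\theta)-1)\le\exp\big((\theta+\theta^2)M_\ell\big).
\]
Lemma~\ref{lem:mean} therefore gives $\EE\exp(\theta(X-M))\le\exp(C_1\theta^2\Lambda)$ for a constant $C_1$. Taking $\theta=\pm(k/\Lambda)^{1/2}$ and using $z^{2k}\le(2k)!\cosh z$, we obtain
\[
\EE(X-M)^{2k}\le(C_2k\Lambda)^k
\]
for a constant $C_2\ge1$.

By Lemma~\ref{lem:distinct} there are at most $y^{120}$ data. Hence $(X-M)^{2k}$ is a linear combination, with coefficients in $[-1,1]$, of at most $(2y^{120})^{2k}\le x^{1/2}$ indicator functions of residue classes. Counting each class in an interval incurs an error of at most $1$. As $hQ\le x^{1/2}$, it follows that
\[
\sum_{\substack{1\le s\le x/h\\ s\equiv s_0\bmod Q}}(X(s)-M(s))^{2k}\le\frac{2x}{hQ}(C_2k\Lambda)^k.
\]

Suppose that $\omega(hs)<J$ and that $n=hs$ has no natural number solution in the prescribed class. Then $X(s)=0$, whereas $M(s)\gg\Lambda/J^3$. The number of such $s\le x/h$ in the class $s_0$ is therefore at most
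\[
\frac{2x}{hQ}\Big(\frac{C_3kJ^6}\Lambda\Big)^k\le\frac{2x}{hQ}\exp(-k),
\]
provided that $c_*$ is small enough. We conclude by summing over the at most $Q^4$ pairs of classes $(s\bmod Q,\ \bu\bmod q)$ that arise in Lemma~\ref{lem:lift}. \qed

\subsection{Proof of Theorem \ref{thm:exceptional}}
Let $k=\lfloor c(\varphi(q)q^{-3}(\log x)^3)^{1/4}\rfloor$ with $c>0$ small. The bound is trivial if $k=0$ or if $x$ is bounded. Otherwise Proposition~\ref{prop:sieve} applies with $h=1$ and $J=2$. It accounts for all primes $n\nmid mq$, and the remaining $O(q)$ primes are negligible. \qed

\subsection{Proof of Theorem \ref{thm:primes}}
If $\Theta(n)=q$, then $n$ is $q$-exceptional. For $q\le(\log x)^{3/2}(\log\log x)^{-3}$ we have
\[
\varphi(q)q^{-3}(\log x)^3\gg(\log\log x)^5.
\]
Summing the bound of Theorem~\ref{thm:exceptional} over these $q$ gives $o(x/\log x)$. This proves the lower bound.

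Let $F(n)$ be the number of natural number solutions. Elsholtz and Tao \cite[Thm.~1.1]{ET} proved that
\[
\sum_{p\le x}F(p)\ll x(\log x)^2\log\log x.
\]
So almost all primes $n$ satisfy $F(n)\le(\log n)^3(\log\log n)^{3/2}$. Take such a prime $n$, sufficiently large. Put $z=(\log n)^{3/2}\log\log n$ and choose a prime $q\in(z/2,z]$.

Equation \eqref{eqn:ES} has at least $(q-1)(q-2)$ solutions in $(\mathbb{F}_q^*)^3$. Each lifts to $\ZZ_q$, by lifting $u_1,u_2$ and solving for $u_3$. Each lift extends to a point of $\sB$, by Lemma~\ref{lem:inv}(1) at the prime $n$. Since $(q-1)(q-2)>F(n)$, we get $\Theta(n)\le q\le z$. \qed

\subsection{Proof of Theorem \ref{thm:integers}}
Reducing $m/n$ to lowest terms replaces $m$ by one of its finitely many divisors. So it suffices to consider $n\le x$ coprime to $m$. We may assume that $\varepsilon<1$. Put
\[
k=\lfloor(\log\log x)^2\rfloor,\qquad J=\lfloor2\log\log x\rfloor,\qquad z=x^{1/(\log\log x)^3}.
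\]
Write $n=hs$, where $h$ is the part of $n$ composed of primes up to $z$. We have
\[
\sum_{n\le x}\log h\le x\sum_{p\le z}\frac{\log p}{p-1}\ll x\log z.
\]
Together with the Tur\'an--Kubilius inequality, this shows that all but $o(x)$ integers $n\le x$ satisfy
\[
h\le x^{1/(500k)},\qquad\omega(n)<J,\qquad\omega(h)\ge(1-\varepsilon/4)\log\log x.
\]

Let $q\le(\log x)^{(3+\log7)/2-\varepsilon}$. Then $q<z$, so $\gcd(q,s)=1$. Also $\omega(mq)=o(\log\log x)$, so $7^\nu\ge(\log x)^{\log7-\varepsilon}$ for large $x$. The right-hand side of \eqref{eqn:k} is then at least $(\log x)^{\varepsilon-o(1)}$, and Proposition~\ref{prop:sieve} applies. Summing its bound over $h$ and $q$ gives
\[
O\big(x(\log x)^{13}\exp(-k)\big)=o(x)
\]
further exceptions. \qed

\appendix
\section{Comparison with previous results}

For a finite subgroup of $\Br V$, the absence of an obstruction can be deduced from \cite[Thm.~1.1]{BL} by Harari's formal lemma \cite{Har}. That argument does not apply to $(\Br V)[N]$, which for even $N$ contains the algebras $(d,u_1)$ for all $d\in\QQ^*$. Nor does it apply to non-abelian torsors.

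Obstructions from torsors over open subsets are studied by Demeio \cite{Dem}, following a question of Harari, and by Corwin and Schlank \cite{CS}. A one-variable Puiseux series argument related to Lemma~\ref{lem:corner}, due to Wittenberg, appears in \cite{Dem}. The choice of primes in Lemma~\ref{lem:two} is in the style of the Scholz--Reichardt method. Proposition~\ref{prop:sharp} is an instance of the very strong approximation of Liu and Xu \cite{LX}. We have included its proof to show that the $2$-primary part suffices. Note also that the case $n=1$ must be omitted from \cite[Thm.~1.8]{BL}, by Lemma~\ref{lem:inv}(2).

For $h=1$, the system \eqref{eqn:system} is the classical parametrisation of solutions of Type~II \cite[\S2]{ET}. The general case is a form of Heath-Brown's parametrisation of the Cayley cubic \cite{HB}. The prime factors of $n$ are used to produce many solutions in \cite{ET,EP}.

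Sieving $n$ by congruences that force a solution is the method of Vaughan \cite{Vau}, whose bound was made uniform in $m$ by Pomerance and Weingartner \cite{PW}. Dahan \cite{Dah} announced the exponent $5/7$ using composite moduli. Trybushnyi \cite{Try} obtained $3/4$, for all integers $n$ and uniformly in $m$. The case $q=1$ of Theorem~\ref{thm:exceptional} is therefore not new. These estimates concern the existence of a solution. Our contribution in \S\ref{sec:SA} is to find solutions in all locally soluble residue classes at once, in a range of moduli which for primes is optimal up to a power of $\log\log n$.

\begin{thebibliography}{SGA1}

\bibitem[BL]{BL} M. Bright, D. Loughran, Brauer--Manin obstruction for Erd\H{o}s--Straus surfaces, \emph{Bull. London Math. Soc.} \textbf{52} (2020), 746--761.

\bibitem[CS]{CS} D. Corwin, T. Schlank, Brauer and \'etale homotopy obstructions to rational points on open covers, arXiv:2006.11699.

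\bibitem[Dah]{Dah} B. Dahan, Composite witness sieves, Kneser--Plancherel containers, and the exponent $5/7$ for the Erd\H{o}s--Straus conjecture, arXiv:2611.08717.

\bibitem[Dem]{Dem} J. L. Demeio, Ramified descent and transcendental Brauer--Manin obstruction, arXiv:2112.00843.

\bibitem[EP]{EP} C. Elsholtz, S. Planitzer, The number of solutions of the Erd\H{o}s--Straus equation and sums of $k$ unit fractions, arXiv:1805.02945.

\bibitem[ET]{ET} C. Elsholtz, T. Tao, Counting the number of solutions to the Erd\H{o}s--Straus equation on unit fractions, \emph{J. Aust. Math. Soc.} \textbf{94} (2013), 50--105.

\bibitem[Har]{Har} D. Harari, M\'ethode des fibrations et obstruction de Manin, \emph{Duke Math. J.} \textbf{75} (1994), 221--260.

\bibitem[HB]{HB} D. R. Heath-Brown, The density of rational points on Cayley's cubic surface, in \emph{Proceedings of the Session in Analytic Number Theory and Diophantine Equations}, Bonner Math. Schriften \textbf{360}, 2003.

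\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem[LX]{LX} Q. Liu, F. Xu, Very strong approximation for certain algebraic varieties, \emph{Math. Ann.} \textbf{363} (2015), 701--731.

\bibitem[PW]{PW} C. Pomerance, A. Weingartner, Exceptions to the Erd\H{o}s--Straus--Schinzel conjecture, arXiv:2511.16817.

\bibitem[SGA1]{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Sko]{Sko} A. Skorobogatov, \emph{Torsors and rational points}, Cambridge University Press, 2001.

\bibitem[Try]{Try} D. Trybushnyi, The exponent $3/4$ for the exceptional sets of the equations $K/n=1/x+1/y+1/z$, arXiv:2611.14167.

\bibitem[Vau]{Vau} R. C. Vaughan, On a problem of Erd\H{o}s, Straus and Schinzel, \emph{Mathematika} \textbf{17} (1970), 193--198.

\end{thebibliography}
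\end{document}
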